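\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}

\begin{document}

\title{A short proof of the fractional version of R\"odl's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and Wu proved that a graph of sufficiently large fractional chromatic number has a triangle-free subgraph of large fractional chromatic number. Steiner recently found a second proof, which rests on the superexponential lower bound for multicolor Ramsey numbers of triangles. We give a short, self-contained proof whose main step is a single union bound.
\end{abstract}

\section{Outline}

Short cycles are not needed to force a large chromatic number, as Erd\H{o}s \cite{Erd} showed in 1959. Erd\H{o}s and Hajnal \cite{EH} then asked whether subgraphs of large girth and large chromatic number can be found in every graph whose chromatic number is large enough. R\"odl \cite{Rodl} answered the question for girth four.

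\begin{thm}[R\"odl (1977)]
\label{thm:Rodl}
For each $k$, the graphs in which all triangle-free subgraphs are $k$-colorable have bounded chromatic number.
\end{thm}

This note concerns the fractional analogue. All graphs are finite and simple. A \emph{fractional coloring} of $G$ assigns a number $y_I\ge0$ to each independent set $I$, the empty set included, so that $\sum_{I\ni v}y_I\ge1$ for all vertices $v$. Its \emph{size} is $\sum_I y_I$, and the least possible size is the \emph{fractional chromatic number} $\chi_f(G)$. We reprove the main result of Mohar and Wu \cite{MW}.

\begin{thm}[Mohar and Wu (2018)]
\label{thm:main}
Given a real $x\ge1$, one can choose $k(x)$ so that whenever $\chi_f(G)\ge k(x)$, some triangle-free subgraph $H$ of $G$ satisfies $\chi_f(H)\ge x$.
\end{thm}

We know of two earlier proofs. Mohar and Wu assemble $H$ from many pieces. They take a maximal family of disjoint ``reducible'' vertex-sets, in which neighborhoods are slightly cheaper to color, and recurse into each of them with $x+1$ in place of $x$. The remaining vertices are handled by a random construction, analyzed through principal, sparse and dense sets and two types of vertices. The induction runs on two real parameters and terminates because the harmonic series diverges.

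Steiner \cite{St} passes to a subgraph whose chromatic and fractional chromatic numbers are comparable, and covers it by few triangle-free graphs. This reduction is short, but the cover comes from OpenAI's superexponential lower bound on the multicolor Ramsey number $R_k(3)$ \cite{OAI}. That bound is proved by a recursive edge-coloring, which in turn uses a hat-guessing lemma and a packing of color palettes.

Our proof keeps several ingredients of the first approach. From R\"odl we take the induction on the clique number and the idea of joining each vertex to an independent set of earlier neighbors. From Mohar and Wu we take the ordering by weight, the random choice of these independent sets, the observation that color classes missing a set can be discarded, and the use of initial segments for counting sets and comparing weights.

The simplification comes from using the random subgraph for the opposite purpose. If the desired subgraph does not exist, then the random triangle-free subgraph has a heavy independent set. After a few vertices are deleted, \emph{this set itself} has cheaper neighborhoods in $G$. We restrict to it and repeat until no edges are left. There are no pieces to assemble, and $x$ stays fixed throughout. The only result we use without proof is linear programming duality.

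\subsection*{Related problems}

The proof below gives a doubly exponential $k(x)$. This improves the tower-type bound of \cite{MW}, but is weaker than Steiner's bound $\exp(x^{3+o(1)})$. Steiner's method also produces subgraphs of large odd girth, which ours does not. We do not know whether $k(x)$ can be polynomial.

For girth five, the question of Erd\H{o}s and Hajnal has recently been answered negatively by Kohlmeyer and Kruer; see the exposition by Nguyen and Walczak \cite{NW}. Its fractional version for arbitrary girth was conjectured in \cite{MW} and is not addressed here.

\section{Proof of Theorem \ref{thm:main}}

For a set $A\subseteq V=V(G)$ we abbreviate $\chi_f(G[A])$ to $\chi_f(A)$. This number is $0$ if $A$ is empty and at least $1$ otherwise. A \emph{weight function} is a map $w:V\to[0,\infty)$, and $w(A)$ denotes the sum of its values on $A$. By linear programming duality, for every $s>0$,
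\begin{equation}
\label{eq:dual}
\chi_f(G)\le s \iff \text{for every weight function $w$, some independent set $I$ has } w(I)\ge \frac{w(V)}{s}.
\end{equation}
When $V$ is linearly ordered, $N^L(v)$ is the set of neighbors of $v$ that precede $v$.

Fix $x\ge1$ and put
$$
   \delta=16^{-x},\qquad c=1+16^x\ln(2x).
$$
Call a graph \emph{tame} if all its triangle-free subgraphs $H$ satisfy $\chi_f(H)\le x$. Subgraphs of tame graphs are tame, and our task is to bound the fractional chromatic number of tame graphs.

The key step in R\"odl's proof of Theorem \ref{thm:Rodl} bounds the chromatic number in terms of the chromatic numbers of neighborhoods and of triangle-free subgraphs. Here is its fractional counterpart.

\begin{lem}
\label{lem:local}
Let $l\ge2x$. If $G$ is tame and $\chi_f(N(v))\le l$ for all $v\in V$, then $\chi_f(G)\le l^{\,c}$.
\end{lem}

It will follow by repeated application of the next lemma.

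\begin{lem}
\label{lem:step}
Let $G$ be a tame graph with a weight function $w$, and with its vertices $v_1,\dots,v_n$ ordered so that $w(v_1)\ge\dots\ge w(v_n)$. Let $l>0$, and assume that $\chi_f(N^L(v))\le l$ for all $v\in V$. Then there is a set $B\subseteq V$ such that
$$
   w(B)\ge\frac{w(V)}{2x}
   \qquad\text{and}\qquad
   \chi_f(N^L(v)\cap B)\le(1-\delta)\,l \quad\text{for all } v\in B.
$$
\end{lem}

\begin{proof}
For each vertex $v$, take a fractional coloring $y^v$ of $G[N^L(v)]$ of size exactly $l$, placing any surplus on the empty set. Independently for each $v$, draw an independent set $I_v\subseteq N^L(v)$ with $\Pr(I_v=I)=y^v_I/l$. Let $H$ be the spanning subgraph of $G$ with edge-set $\{uv: v\in V,\ u\in I_v\}$. Then $H$ is triangle-free: if $v$ were the last vertex of a triangle, the other two would be adjacent members of $I_v$.

For $A\subseteq V$, define
$$
   D(A)=\{v\in A:\ \chi_f(N^L(v)\cap A)>(1-\delta)\,l\}.
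$$

\begin{clm}
\label{clm:prob}
A given set $A$ is independent in $H$ with probability at most $\delta^{|D(A)|}$.
\end{clm}

\begin{proof}
Let $v\in D(A)$. Discard from $y^v$ the sets disjoint from $A$, and intersect the others with $A$. The result is a fractional coloring of $G[N^L(v)\cap A]$ of size $l\cdot\Pr(I_v\cap A\ne\emptyset)$. This size exceeds $(1-\delta)l$, so $\Pr(I_v\cap A=\emptyset)<\delta$. For $A$ to be independent in $H$, the independent events $I_v\cap A=\emptyset$, $v\in D(A)$, must all occur.
\end{proof}

Write $V_m=\{v_1,\dots,v_m\}$.

\begin{clm}
\label{clm:union}
With positive probability, $|D(A)\cap V_m|\le \frac{m}{2x}$ for all independent sets $A$ of $H$ and all $m\in\{1,\dots,n\}$.
\end{clm}

\begin{proof}
Whether a vertex of $A$ lies in $D(A)$ depends only on the earlier vertices of $A$, so $D(A)\cap V_m=D(A\cap V_m)$. Hence, if the property fails, then for some $m$ one of the $2^m$ sets $A'\subseteq V_m$ is independent in $H$ and has $|D(A')|>\frac m{2x}$. By Claim \ref{clm:prob}, this happens with probability at most
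\[
   \sum_{m=1}^n 2^m\,\delta^{m/(2x)}=\sum_{m=1}^n 2^m\,4^{-m}<1. \qedhere
\]
\end{proof}

Fix $H$ as in Claim \ref{clm:union}. Since $G$ is tame, $\chi_f(H)\le x$, and (\ref{eq:dual}) provides an independent set $A$ of $H$ with $w(A)\ge w(V)/x$. Let $a_m=w(v_m)-w(v_{m+1})\ge0$, where $w(v_{n+1})$ is read as $0$. As $w(v_i)=\sum_{m\ge i}a_m$, we have
$$
   w(D(A))=\sum_{m=1}^n a_m\,|D(A)\cap V_m|\le\frac1{2x}\sum_{m=1}^n a_m\, m=\frac{w(V)}{2x}.
$$
Thus $B=A\setminus D(A)$ has weight at least $w(V)/(2x)$, and each $v\in B$ satisfies $\chi_f(N^L(v)\cap B)\le\chi_f(N^L(v)\cap A)\le(1-\delta)l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Take any weight function $w$ and order $V$ by non-increasing weight. Apply Lemma \ref{lem:step} $t=\lfloor16^x\ln l\rfloor+1$ times, each time to the subgraph induced by the set just obtained, with the inherited weights and order. We reach a set $B$ with $w(B)\ge w(V)/(2x)^t$ and
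$$
   \chi_f(N^L(v)\cap B)\le(1-\delta)^t\,l\le e^{-\delta t}\,l<1\qquad\text{for all } v\in B.
$$
So no vertex of $B$ has an earlier neighbor in $B$, that is, $B$ is independent in $G$. Since $w$ was arbitrary, (\ref{eq:dual}) gives $\chi_f(G)\le(2x)^t\le 2x\cdot l^{\,c-1}\le l^{\,c}$.
\end{proof}

It remains to run R\"odl's induction on the clique number $\omega$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $j\ge1$ that a tame graph $G$ with $\omega(G)\le j$ has $\chi_f(G)\le(2x)^{c^{j-1}}$. For $j=1$ the graph is edgeless, and this is clear. For $j\ge2$, every neighborhood induces a tame graph with clique number at most $j-1$, so Lemma \ref{lem:local} applies with $l=(2x)^{c^{j-2}}$ and gives the bound.

By Erd\H{o}s \cite{Erd}, there is a triangle-free graph $Q$ with $\chi_f(Q)>x$.\footnote{For completeness, here is the classical argument. Take the random graph $G(n,p)$ with $p=n^{-3/4}$, and let $s=\lceil n/(2x)\rceil$. The expected number of triangles is at most $n^{3/4}$, and the expected number of independent $s$-sets is at most $2^n e^{-p\binom s2}=o(1)$. So for large $n$, some outcome has at most $n/2$ triangles and no independent $s$-set. Deleting a vertex from each triangle leaves a graph $Q$ with $\chi_f(Q)\ge|V(Q)|/\alpha(Q)>x$.}
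Let $r=|V(Q)|$. A tame graph cannot contain $Q$, so its clique number is less than $r$. Consequently, every tame graph has fractional chromatic number less than
$$
   k(x)=(2x)^{c^{\,r}}.
$$
A graph $G$ with $\chi_f(G)\ge k(x)$ is therefore not tame, and so it has a triangle-free subgraph $H$ with $\chi_f(H)>x$.
\end{proof}

To estimate $k(x)$, one may take for $Q$ a graph of Kim \cite{Kim}: for every large $r$ there is a triangle-free graph on $r$ vertices with independence number $O(\sqrt{r\log r})$. This allows $r=O(x^2\log x)$, and since $\ln c=O(x)$, we obtain $k(x)\le\exp\exp(O(x^3\log x))$ as $x\to\infty$.

\begin{thebibliography}{9}

\bibitem{Erd}
P. Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.

\bibitem{EH}
P. Erd\H{o}s, Problems and results in chromatic graph theory, in: Proof Techniques in Graph Theory, Academic Press, 1969, 27--35.

\bibitem{Kim}
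J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, Random Structures Algorithms 7 (1995), 173--207.

\bibitem{MW}
B. Mohar and H. Wu, Triangle-free subgraphs with large fractional chromatic number, Combin. Probab. Comput. 31 (2022); arXiv:1808.01605.

\bibitem{NW}
T. Nguyen and B. Walczak, On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs, arXiv:2609.40192 (2026).

\bibitem{OAI}
OpenAI, manuscript (2026), Chapter 9, Theorem 1.1, as cited and described in \cite{St}.

\bibitem{Rodl}
V. R\"odl, On the chromatic number of subgraphs of a given graph, Proc. Amer. Math. Soc. 64 (1977), 370--371.

\bibitem{St}
R. Steiner, Locally bipartite subgraphs via multicolor Ramsey numbers, arXiv:2608.02522 (2026).

\end{thebibliography}

\end{document}
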